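\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{Uniform homology periodicity for symmetric diffeomorphism groups of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tillmann proved homology stability for the diffeomorphism groups of a manifold with $k$ unordered points, disks or connected summands, provided that a disk in the boundary is held fixed. We remove this hypothesis. For every compact connected manifold of dimension at least two and every $\ell\geq 2$, we construct maps in mod $\ell$ homology which increase $k$ by a fixed number $N$. They are split injective in all degrees and bijective in degrees at most $k/2$. In particular, a single period serves for all homological degrees. When the Euler characteristic is non-zero we give an explicit $N$, which at odd primes is optimal for almost all closed orientable surfaces.
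\end{abstract}

\section{Introduction}

A smooth bundle with fibre $W$ can be decorated by marking $k$ unordered points or disks in each fibre, or by attaching copies of a second manifold at such disks. Decorated bundles are classified by the symmetric diffeomorphism groups of \cite{Tillmann}. This paper is about the way their characteristic classes depend on $k$ when $W$ is closed.

\medskip
{\it Homology stability:}

Suppose that $W$ has boundary and that all diffeomorphisms fix a disk in it. A new decoration can then be brought in through that disk. Tillmann \cite[Theorems 1.1--1.3 and 3.4]{Tillmann} showed that the resulting map is split injective on homology and bijective in degrees $*\leq k/2$. Palmer \cite{Palmer} extended this to connected sums along submanifolds.

For closed $W$ the statement is false. The mapping class group of $S^2$ with $k\geq 3$ unordered marked points has first homology $\Z/(2k-2)$ for $k$ even and $\Z/(k-1)$ for $k$ odd. So the integral homology is not even periodic in $k$, and with coefficients in $\Z/\ell$ one must in general add several decorations at a time.

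\medskip
{\it Periodicity:}

For the unordered configuration spaces of a closed manifold, periodicity with finite coefficients was found by Cantero and Palmer \cite{CP} and by Nagpal \cite{Nagpal}. Building on \cite{RW}, Kupers and Miller \cite{KM} showed that $\ell$ is a period of the mod $\ell$ homology in every degree, and Himes \cite{Himes} realised the mod $p$ periodicity by chain maps. These last constructions take place at a chosen point of $W$, so they do not pass to diffeomorphism groups.

Gu\`es \cite{Gues}, using work of Nagpal and Snowden \cite{NS}, proved rational stability and eventual mod $p$ periodicity for symmetric diffeomorphism groups of closed manifolds. That method treats one homological degree at a time, and its bound for the period grows with the degree. We show that one period serves for all degrees, and that with this period both Tillmann's range and the split injectivity persist.

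\medskip
{\it Main results:}

Let $W$ be a smooth compact connected manifold of dimension $d\geq 2$, with possibly empty boundary. Let $\diff(W)$ be its group of diffeomorphisms, taken to be orientation preserving if $W$ is orientable. No boundary condition is imposed. The subgroup preserving a set of $k$ interior points is $\diff^k(W)$.

Let $H$ be a topological group with a continuous homomorphism to $O(d)$, and fix an embedding $\phi:\coprod_k D^d\to\inte W$. If $W$ is orientable, we orient it and require $H$ and $\phi$ to preserve orientations. Put
\[
\Sigma^H\diff_k(W)=\{(\psi,h)\in\diff(W)\times(\Sigma_k\wr H)\ :\ \psi\circ\phi=\phi\circ h\}.
\]
For trivial $H$ this is the group $\diff_k(W)$ of diffeomorphisms permuting $k$ parametrised disks. If $H$ consists of the diffeomorphisms of $Q\setminus\inte D^d$ which act on the boundary sphere through a closed subgroup $G\subset O(d)$, it is the group $\Sigma_G\diff(W\sharp_kQ)$ of \cite{Tillmann}. We write $X_k$ for any one of the sequences
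\[
B\diff^k(W),\qquad B\diff_k(W),\qquad B\Sigma_G\diff(W\sharp_kQ),\qquad B\Sigma^H\diff_k(W).
\]
Each has forgetful maps $X_k\to X_0=B\diff(W)$.

\begin{theorem}\label{A}
For every $\ell\geq 2$ there is an $N\geq 1$ such that for all $k\geq 0$ there are maps
\[
H_*(X_k;\Z/\ell)\longrightarrow H_*(X_{k+N};\Z/\ell)
\]
which commute with the forgetful maps, are split injective in every degree, and are isomorphisms for $*\leq k/2$. The number $N$ divides a power of $\ell$. It depends only on $\ell$, on $d$, and on the mod $p$ Betti numbers of $W$ for the primes $p$ dividing $\ell$.
\end{theorem}

If $\chi(W)\neq0$, let $\chi_\ell$ be the largest divisor of $\chi(W)$ which divides a power of $\ell$.

\begin{theorem}\label{B}
Suppose $\chi(W)\neq 0$. If $\ell$ is odd, or if $W$ is an orientable surface, then Theorem \ref{A} holds with
\[
N=\ell^{\lfloor d/2\rfloor}\chi_\ell .
\]
In the remaining cases it holds with $N=\ell(4\ell)^{\lfloor d/2\rfloor}\chi_\ell$.
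\end{theorem}

For example, the mod $\ell$ homology of the mapping class group of the closed orientable surface $F_g$ of genus $g\geq2$ with $k$ unordered marked points has period $\ell(2g-2)$ in the range $*\leq k/2$. In contrast with configuration spaces, the dependence on the manifold cannot be removed.

\begin{theorem}\label{C}
Let $p$ be an odd prime and $v\geq0$. For all but finitely many $g$ such that $2g-2$ has $p$-adic valuation $v$, the value $N=p^{v+1}$ of Theorem \ref{B} is optimal for $X_k=B\diff_k(F_g)$ and $\ell=p$. More precisely, either of the following conditions forces $p^{v+1}$ to divide $N$.

(i) For every $i$ there is an injection $H_i(X_0;\Fp)\to H_i(X_N;\Fp)$.

(ii) For every $i$ and all sufficiently large $k$ there is an isomorphism $H_i(X_k;\Fp)\cong H_i(X_{k+N};\Fp)$ commuting with the forgetful maps.
\end{theorem}

One would like to prove Theorem \ref{A} by choosing a finite set of disks continuously in each fibre of the universal $W$-bundle. This is impossible already for $F_g$ with $g\geq4$, by a theorem of Chen and Salter \cite{CS}. Our main step, Theorem \ref{cycle}, shows that such a choice always exists on the level of mod $\ell$ chains.

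Section 2 collects preliminary results and section 3 proves Theorem \ref{cycle}. In section 4 we define the stabilisation maps and prove the three theorems in order. Section 5 contains variations and lists what is left open.

\section{Preliminary results}

For a space $Y$ and a ring $R$, let $R[Y]$ be the free simplicial $R$-module on the singular simplicial set $\Sing Y$. We also regard it as a chain complex. Configurations of points or disks in a manifold always lie in its interior, and $\Fr$ denotes the bundle of all tangent frames.

\subsection{Homology stability and transfers for configuration spaces}

Let $M$ be a connected manifold of dimension $d\geq2$ and $\pi:E\to M$ a fibre bundle. For a finite set $I$, let $\widetilde C_I(M;\pi)\subset E^I$ consist of the tuples $(x_i)$ whose projections $w_i=\pi(x_i)$ are distinct. Put $C_k(M;\pi)=\widetilde C_k(M;\pi)/\Sigma_k$, with $C_k$ empty for $k<0$. We omit $\pi$ when it is the identity. The transfer
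\[
\tau_j:R[C_k(M;\pi)]\longrightarrow R[C_{k-j}(M;\pi)]
\]
sends a singular simplex to the sum of the $\binom kj$ simplices obtained by deleting $j$ particles.

Suppose $M$ is the interior of a compact manifold with non-empty boundary. Adding a particle with a fixed label near a fixed boundary point defines $\sigma:C_k\to C_{k+1}$. The new particle is either deleted or kept by a transfer, so on homology
\begin{equation}\label{leibniz}
\tau_j\sigma=\sigma\tau_j+\tau_{j-1}.
\end{equation}

\begin{theorem}\label{open}
For such $M$, assume that $E$ is path-connected, and take homology with coefficients in $\Fp$.

(i) The map $\sigma:H_i(C_k(M;\pi))\to H_i(C_{k+1}(M;\pi))$ is injective, and it is bijective for $i\leq k/2$.

(ii) A class $\alpha\in H_i(C_k(M;\pi))$ is zero if $\tau_{k-j}\alpha=0$ for $0\leq j\leq\min(k,2i)$.
\end{theorem}

This is well known when the fibres of $\pi$ are connected \cite{RW,CP}. We also need the frame bundle of a non-orientable manifold, so we include a proof, along the lines of \cite{CEF,Gues}.

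\begin{proof}
By \eqref{leibniz} and Dold's lemma \cite[Lemma 2.2]{Dold}, the transfers give an isomorphism
\[
H_i(C_k)\cong\bigoplus_{j\leq k}H_i(C_j)/\sigma H_i(C_{j-1})
\]
under which $\sigma$ is an inclusion of summands. It therefore suffices to show that $\sigma$ is surjective for $i\leq k/2$.

Let $T_j(M)$ be the total homotopy fibre of the cube of chain complexes $I\mapsto\Fp[\widetilde C_I]$, for $I\subset\{1,\dots,j\}$, whose maps forget particles. We claim that $T_j(M)$ has no homology in degrees below $j/2$, for every connected $M$ with $E$ path-connected. This is clear for $j\leq1$.

For $I\subset\{1,\dots,j-1\}$, the space $\widetilde C_{I\cup\{j\}}$ is the complement in $\widetilde C_I\times E$ of the disjoint closed sets $\{w_j=w_i\}$, $i\in I$. Excision gives a fibre sequence
\[
T_j(M)\longrightarrow T_{j-1}(M)\otimes T_1(M)\longrightarrow\bigoplus_{i<j}T^{(i)},
\]
where $T^{(i)}$ is the total fibre, over the sets $I$ containing $i$, of the chains of the pairs $(\widetilde C_I\times E,\{w_j\neq w_i\})$. Recording $(x_i,x_j)$ fibres these pairs over the $(d-1)$-connected pair $(E\times E,\{w_j\neq w_i\})$, with fibres $\widetilde C_{I\setminus\{i\}}(M\setminus w_i;\pi)$. The restriction of $E$ to $M\setminus w_i$ is still path-connected. By induction and the Serre spectral sequence, $T^{(i)}$ has no homology below degree $d+(j-2)/2$. So $T_j(M)$ has none below
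\[
\min\{(j-1)/2+1,\ d-1+(j-2)/2\}\geq j/2,
\]
which proves the claim.

Adding and forgetting particles makes $I\mapsto H_t(\widetilde C_I)$ an $\mathrm{FI}\sharp$-module. By the classification of these \cite[Theorem 4.1.5]{CEF},
\[
H_t(\widetilde C_k)\cong\bigoplus_{j\leq k}\operatorname{Ind}_{\Sigma_j\times\Sigma_{k-j}}^{\Sigma_k}V_{t,j},
\]
compatibly with both operations, where $\Sigma_{k-j}$ acts trivially on $V_{t,j}$. It follows that $V_{t,j}=H_t(T_j(M))$, which vanishes for $t<j/2$.

In the spectral sequences of the coverings $\widetilde C_k\to C_k$, the map induced by $\sigma$ on $E^2_{s,t}$ is the sum over $j$ of the maps
\[
H_s(\Sigma_j\times\Sigma_{k-j};V_{t,j})\longrightarrow H_s(\Sigma_j\times\Sigma_{k+1-j};V_{t,j}),
\]
with source zero for $j=k+1$. Nakaoka \cite{Nakaoka} proved that $H_s(\Sigma_{m-1})\to H_s(\Sigma_m)$ is bijective for $2s<m$. Hence the displayed map is bijective unless $t\geq j/2$ and $s\geq(k+1-j)/2$. So $\sigma$ is bijective on $E^2$ in total degrees at most $k/2$, and is surjective on the abutments in those degrees.
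\end{proof}

\subsection{Some lemmata concerning invariant cycles}

From now on, unless stated otherwise, $\ell=p^r$ is a prime power, $R=\Z/\ell$ and $e=\lfloor d/2\rfloor$.

Let $\cD(X)$ be the stable $\infty$-category of local systems of $R$-chain complexes on a space $X$. Let $K$ be a topological group. The connective objects of $\cD(BK)$ are modelled by simplicial $R$-modules $A$ with an action of $\Sing K$, and a morphism $R\to A$ is represented by an equivariant simplicial map $\Sing EK\to A$. A morphism is an equivalence if it is a quasi-isomorphism after forgetting the action. For a $K$-space $Y$, the homotopy orbits of $R[Y]$ are the chains of the Borel construction $Y_{hK}$.

An {\it invariant cycle} on a $K$-space $Y$ is a right inverse in $\cD(BK)$ of the augmentation $R[Y]\to R$. The {\it degree} of a morphism $R\to R[Y]$ is its composite with the augmentation, an element of $R$. Any morphism whose degree is a unit can be rescaled to an invariant cycle. Invariant cycles can be pushed forward along equivariant maps, lifted along equivariant maps which are weak equivalences, and restricted along homomorphisms.

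Write $\mu_\ell\subset S^1=SO(2)$ for the subgroup of order $\ell$, and $\mathrm{Dih}_\ell\subset O(2)$ for the dihedral group of order $2\ell$.

\begin{lemma}\label{formal}
(i) If $Y$ has a $K$-invariant cycle, then $Y^n$ has a $(\Sigma_n\wr K)$-invariant cycle.

(ii) Let $P\to Y$ be a $\cG$-equivariant principal $K$-bundle. If $Y$ has a $\cG$-invariant cycle and $Z$ has a $K$-invariant cycle, then $P\times_KZ$ has a $\cG$-invariant cycle.

(iii) If a $K$-space $Y$ has the homotopy type of a finite complex and $p\nmid\chi(Y)$, then it has an invariant cycle.

(iv) The circle $O(2)/\mathrm{Dih}_\ell=S^1/\mu_\ell$ has an $O(2)$-invariant cycle.
\end{lemma}

\begin{proof}
For (i), apply the tensor power functor $\cD(BK)\to\cD(B(\Sigma_n\wr K))$. For (ii), apply $(R[P]\otimes-)_{hK}$ to $R\to R[Z]$. This gives a morphism $R[Y]\to R[P\times_KZ]$ in $\cD(B\cG)$ which preserves augmentations. For (iii), the Becker--Gottlieb transfer \cite{BG}, which is the trace of the diagonal of the dualisable object $R[Y]$, is a morphism $R\to R[Y]$ of degree $\chi(Y)$.

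For (iv), the $\ell$-fold covering $O(2)/O(1)\to O(2)/\mathrm{Dih}_\ell$ is zero on $H_1(-;R)$. The reduced chains of both circles have homology in degree one only, so the map between them is null in $\cD(BO(2))$. The map on chains therefore factors through the augmentation.
\end{proof}

\begin{lemma}\label{subgroups}
(i) There is a finite $p$-subgroup $\Gamma\subset O(d)$ such that $O(d)/\Gamma$ has an $O(d)$-invariant cycle. If $p=2$, its order divides $(4\ell)^e$.

(ii) If $p$ is odd, then $O(d)/L$ has an $O(d)$-invariant cycle, where $L=S^1\times\mu_\ell^{e-1}$ lies in the standard maximal torus $T=(S^1)^e$.
\end{lemma}

\begin{proof}
By Lemma \ref{formal}(ii) we may descend along a chain of subgroups, as long as each step $K\supset K'$ has a $K$-invariant cycle on $K/K'$.

For (i), use $O(d)\supset\Sigma_e\wr O(2)\supset\Sigma_e\wr\mathrm{Dih}_\ell\supset\Gamma$, where the two middle groups get an extra factor $O(1)$ if $d$ is odd, and $\Gamma$ is a Sylow $p$-subgroup. The second group is the normaliser of $T$, so the first quotient has Euler characteristic one. The second quotient is $(O(2)/\mathrm{Dih}_\ell)^e$, and the third is finite of order prime to $p$. Lemma \ref{formal} applies to each. The bound on the order holds because $2^e\nmid e!$.

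For (ii), use $O(d)\supset SO(d)\supset T\supset L$. Lemma \ref{formal} covers the first and last steps. Equivariant Poincar\'e duality identifies morphisms $R\to R[SO(d)/T]$ with classes in $H^{t}(BT;R)$, where $t=\dim SO(d)/T$, and the degree is given by restriction to $H^t(SO(d)/T;R)$. This restriction is surjective because $SO(d)$ has no odd torsion \cite{Borel}.
\end{proof}

\subsection{Nil sequences}

Call a sequence $A_0\to A_1\to\cdots$ in $\cD(X)$ {\it nil} if for each $a$ there is an $f(a)\geq a$ such that $A_a\to A_{f(a)}$ is null. We call $f$ a {\it modulus}. Exact functors and retracts preserve nil sequences and their moduli.

Given a sequence of cofibre sequences $A_a'\to A_a\to A_a''$ whose outer terms have moduli $f'$ and $f''$, the middle term has modulus $f'\circ f''$. Indeed, $A_a\to A_{f''(a)}$ factors through $A'_{f''(a)}$. Consequently a finite homotopy colimit of nil sequences is nil, with a modulus depending only on the given moduli and the shape of the diagram.

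A sequence of non-empty $K$-spaces $Y_a$ is {\it nil} if its reduced chains form a nil sequence in $\cD(BK)$.

\begin{lemma}\label{powers}
If $Y_a$ is a nil sequence of $K$-spaces, then $Y_a^n$ is nil for $\Sigma_n\wr K$. If $Y'_a$ is nil for $K'$, then $Y_a\times Y_a'$ is nil for $K\times K'$.
\end{lemma}

\begin{proof}
The map $Y_a\to Y_{a'}$ is null on reduced chains if and only if $R[Y_a]\to R[Y_{a'}]$ factors through the augmentation of $R[Y_a]$. For the ``if'' direction, note that such a factorisation gives an invariant cycle on $Y_{a'}$, so the reduced chains of $Y_{a'}$ are a summand of $R[Y_{a'}]$. These factorisations are preserved by tensor powers and tensor products.
\end{proof}

\begin{lemma}\label{finite}
Let $\Gamma$ be a finite group and $Y_a$ a sequence of non-empty $\Gamma$-spaces. Suppose that each $Y_a$ receives a map from a finite $\Gamma$-CW complex which is a weak equivalence on all fixed sets. Suppose also that for each subgroup $\Lambda$, the colimit of $H_*(Y_a^\Lambda;R)$ is the homology of a point. Then the sequence is nil.
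\end{lemma}

\begin{proof}
By the equivariant Whitehead theorem we may assume that the $Y_a$ are finite $\Gamma$-CW complexes. Let $Z_a$ be the unreduced suspension of $Y_a$, based at a cone point. It suffices to show that the reduced chains of $Z_a$ are nil.

Filter $Z_a$ by the order of the isotropy groups. The maps of the sequence respect this finite filtration. Its quotients are wedges of spaces induced from the spaces $Z_a^\Lambda/Z_a^{>\Lambda}$, where $Z_a^{>\Lambda}$ is the union of the base point and the fixed sets of the subgroups strictly containing $\Lambda$. So it suffices to treat these spaces, with their actions of $N_\Gamma(\Lambda)/\Lambda$.

By Mayer--Vietoris, the reduced homology of $Z_a^{>\Lambda}$ has colimit zero, and hence so does that of $Z_a^\Lambda/Z_a^{>\Lambda}$. The reduced cellular chains of the latter space form a bounded complex of finitely generated free $R[N_\Gamma(\Lambda)/\Lambda]$-modules. Maps out of such a complex commute with sequential homotopy colimits. Its map to the colimit is null, so its map to some finite stage is null.
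\end{proof}

\section{Invariant cycles of disks}

For a $d$-manifold $M$, let
\[
\cE_n(M)=\emb\Big(\coprod_nD^d,\inte M\Big)\Big/\Sigma_n
\]
be the space of $n$ unordered disjoint parametrised disks. Differentiating at the centres gives a weak equivalence $\cE_n(M)\to C_n(M;\Fr)$, which commutes with the evident transfers. In this section $\cG$ is the group of all diffeomorphisms of $W$, and $b=\dim\widetilde H_*(W;\Fp)$.

\begin{theorem}\label{cycle}
There is a power $n$ of $p$, depending only on $\ell$, $d$ and $b$, such that $\cE_n(W)$ has a $\cG$-invariant cycle.
\end{theorem}

We first find a cycle of points which are allowed to collide. We then replace each point by a large number of disks, and show that this leaves room to remove the collisions.

\subsection{Symmetric products}

Let $SP^m(W)=(\inte W)^m/\Sigma_m$. The next lemma rests on the familiar fact that Frobenius kills the higher homotopy groups of a simplicial commutative $\Fp$-algebra; see \cite[\S 11]{BS}, and \cite{BILMP} for a related use of a finite iterate.

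\begin{lemma}\label{frob}
For $m=p^{b+r-1}$, the space $SP^m(W)$ has a $\cG$-invariant cycle.
\end{lemma}

\begin{proof}
Assume first that $r=1$. Let $\cG'$ be the preimage of a Sylow $p$-subgroup of the image of $\cG$ in $GL(H_*(W;\Fp))$. Its index is prime to $p$, so by Lemma \ref{formal}(ii) and (iii) it suffices to find a $\cG'$-invariant cycle.

Degreewise symmetric powers preserve weak equivalences of simplicial vector spaces \cite{Dold58}. They therefore define functors on the connective part of $\cD(B\cG')$. There are natural linear maps
\[
\Phi^a:A\longrightarrow\Sym^{p^a}A,\qquad x\longmapsto x^{p^a}.
\]

{\bf Claim.} {\it Suppose that the homology of $A$ lies in positive degrees, has total dimension $c<\infty$, and is acted on through a finite $p$-group. Then $\Phi^c$ is null on $A$.}

We use induction on $c$, the case $c=0$ being trivial. Let $j\geq1$ be the top degree of $H_*(A)$. A non-zero invariant vector of $H_j(A)$ gives a cofibre sequence
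\[
\Fp[j]\longrightarrow A\overset{q}\longrightarrow A',
\]
where $\Fp[j]$ is the constant system in degree $j$, and $A'$ satisfies the hypotheses with $c-1$.

The homology of $\Sym^p(\Fp[j])$ is the reduced homology of $(S^j)^{\wedge p}/\Sigma_p$. Splitting off the diagonal shows that this space is the $j$-fold suspension of a connected space, so it has no homology in degree $j$. Hence $\Phi^1$ is null on $\Fp[j]$ over a point. Pulling back, it is null over $B\cG'$. By naturality, $\Phi^1_A=u\circ q$ for some $u:A'\to\Sym^pA$.

Let $\nu:\Sym^{p^{c-1}}\Sym^pA\to\Sym^{p^c}A$ be the multiplication. Then
\[
\Phi^c_A=\nu\circ\Phi^{c-1}_{\Sym^pA}\circ u\circ q=\nu\circ\Sym^{p^{c-1}}(u)\circ\Phi^{c-1}_{A'}\circ q,
\]
which is null by induction. This proves the claim.

Apply the claim to the reduced chains of $\inte W$. It follows that the composite
\[
\Fp[\inte W]\overset{\Phi^b}\longrightarrow\Sym^{p^b}\Fp[\inte W]\longrightarrow\Fp[SP^{p^b}(W)]
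\]
factors through the augmentation. The composite sends a point to a point, so we obtain an invariant cycle.

For general $r$, represent a $\cG$-invariant mod $p$ cycle by an equivariant simplicial map $\Sing E\cG\to\Fp[SP^{p^b}(W)]$. Compose it with $x\mapsto\tilde x^{p^{r-1}}$, where $\tilde x$ is any lift of $x$ to the simplicial commutative ring $\bigoplus_iR[SP^i(W)]$. This power does not depend on the lift. The operation is therefore simplicial and equivariant, and it preserves augmentation one.
\end{proof}

\subsection{Replication}

We use a variant of the replication maps of Cantero and Palmer \cite{CP}. For each $a\geq1$, fix $p^a$ disjoint orientation preserving embeddings $D^d\to\inte D^d$. Precomposing each disk with all of them defines $\rho_a:\cE_n(M)\to\cE_{p^an}(M)$.

Fix also a reflection $\kappa$ of $D^d$, and an embedding $\iota:D^d\to\inte D^d$ whose image misses the mirror. Replacing each disk $\phi$ by the pair $\{\phi\iota,\phi\kappa\iota\}$ defines $\delta:\cE_n(M)\to\cE_{2n}(M)$. Put $\theta_a=\delta\rho_a$ and $q_a=\prod_{i=1}^a2p^i$. For $n\geq1$ we obtain a sequence
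\begin{equation}\label{tower}
\cE_n(M)\overset{\theta_1}\longrightarrow\cE_{nq_1}(M)\overset{\theta_2}\longrightarrow\cE_{nq_2}(M)\longrightarrow\cdots
\end{equation}
which is strictly natural for embeddings of $d$-manifolds.

\begin{lemma}\label{replicate}
Let $M$ be the interior of a compact connected $d$-manifold with non-empty boundary, and let $n\geq1$. Then $\theta_a$ is zero on $\widetilde H_i(\cE_n(M);\Fp)$ whenever $2i<p^a$.
\end{lemma}

\begin{proof}
Let $\bar\cE_j(M)$ be the quotient of $\cE_j(M)$ in which each disk $\phi$ is identified with $\phi\kappa$. It is weakly equivalent to $C_j(M;\Fr/\langle\kappa\rangle)$, whose label bundle has connected fibres. In particular it is connected, and Theorem \ref{open} applies to it. The map $\delta$ factors through this quotient, which settles the case $i=0$. For $i>0$, by Theorem \ref{open}(ii) it suffices to show that
\[
\tau_{p^an-j}\circ\rho_a:\Fp[\cE_n(M)]\longrightarrow\Fp[\cE_j(M)]
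\]
is null-homotopic for $0<j<p^a$.

Let $z_j$ be the vertex of $\Fp[\cE_j(D^d)]$ given by the sum of all $j$-element subsets of the $p^a$ chosen embeddings. On singular simplices the displayed map is
\[
\{\phi_1,\dots,\phi_n\}\longmapsto\sum_{j_1+\dots+j_n=j}\phi_1(z_{j_1})\cdots\phi_n(z_{j_n}),
\]
where the product is the multilinear extension of union. For $0<j<p^a$, the $\binom{p^a}{j}$ terms of $z_j$ lie in one path component, and their number is divisible by $p$. So there is a $1$-simplex from $z_j$ to $0$. Substituting these $1$-simplices for the $z_j$ with $j>0$ gives a simplicial homotopy to zero. It is well defined because the formula is symmetric in the $\phi_i$.
\end{proof}

\begin{lemma}\label{local}
For $M=\mathbb R^d$ and every $n\geq1$, \eqref{tower} is a nil sequence of $O(d)$-spaces.
\end{lemma}

\begin{proof}
Take $\Gamma$ as in Lemma \ref{subgroups}(i). Every object $A$ of $\cD(BO(d))$ is naturally a retract of $A\otimes R[O(d)/\Gamma]$, which is induced from the restriction of $A$ to $\Gamma$. It therefore suffices to show that the sequence is nil for $\Gamma$. We check the hypotheses of Lemma \ref{finite}.

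For $\Lambda\subset\Gamma$, let $V_\Lambda\subset\mathbb R^d$ be the open set on which $\Lambda$ acts freely, and put $M_\Lambda=V_\Lambda/\Lambda$. This manifold is non-compact, and it is connected by the principal orbit theorem \cite[IV.3.1]{Bredon}. If an orthogonal map preserves a set of disjoint parametrised disks and fixes a point of one of them, then it fixes that disk pointwise and is the identity. Hence
\[
\cE_j(\mathbb R^d)^\Lambda\cong\cE_{j/|\Lambda|}(M_\Lambda)
\]
if $|\Lambda|$ divides $j$, and the fixed set is empty otherwise. These identifications commute with the $\theta_a$. The same description holds for framed points, so $\cE_j(\mathbb R^d)\to C_j(\mathbb R^d;\Fr)$ is a weak equivalence on all fixed sets.

Both $V_\Lambda$ and $\widetilde C_j(\mathbb R^d;\Fr)$ have the form $\{f\neq0\}$, for an invariant polynomial $f\geq0$ on an orthogonal representation of $\Lambda$ or of $\Gamma\times\Sigma_j$ respectively. On such a set the function $|x|^2+1/f(x)$ is proper and has finitely many critical values. So the set is equivariantly the interior of a compact manifold. Thus Lemma \ref{replicate} applies to $M_\Lambda$, and by equivariant triangulation \cite{Illman}, $C_j(\mathbb R^d;\Fr)$ has the homotopy type of a finite $\Gamma$-CW complex.

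Finally, $\Lambda$ is a $p$-group, so its order divides $nq_a$ for large $a$. By Lemma \ref{replicate}, the homology of the $\Lambda$-fixed sets has as its colimit the homology of a point, with coefficients in $\Fp$ and hence in $R$.
\end{proof}

\subsection{Proof of Theorem \ref{cycle}}

The homotopy groups of $\cG$ are countable, so we may model $B\cG$ by a locally finite simplicial complex $B$. Give the universal $W$-bundle a continuous family of smooth Riemannian metrics. Take $m$ as in Lemma \ref{frob}, and let $\cP\to B$ be the associated bundle with fibre $SP^m(W)$. A point $z\in\cP$ consists of $m$ points, counted with multiplicity, in one fibre of the universal bundle.

For any map $Y\to X$, write $R[Y/X]\in\cD(X)$ for the chains on its homotopy fibres. This construction preserves homotopy colimits of spaces over $X$. A map $X\to X'$ induces an exact push-forward functor which takes $R[Y/X]$ to $R[Y/X']$. By Lemma \ref{frob}, the augmentation of $R[\cP/B]$ has a right inverse.

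{\it Step 1: a finite open cover of $\cP$.} Choose a continuous function $\epsilon:\cP\to(0,\infty)$ so small that the following hold for every $z$.
\begin{itemize}
\item At each point within distance $\epsilon(z)$ of $z$, the exponential map embeds the ball of radius $\epsilon(z)$ in the interior of the fibre.
\item Each part of $z$ of diameter $\Delta<\epsilon(z)$ has a Riemannian centre of mass \cite{Karcher}, which varies continuously and lies within distance $\Delta$ of each of its points.
\end{itemize}
Locally on $\cP$ every sufficiently small constant will do, so a partition of unity provides $\epsilon$.

For $0\leq i\leq\binom m2$ put $\epsilon_i=100^{-i}\epsilon$. Let $\cP_i$ be the open set of those $z$ in which no two points have distance in $[\epsilon_i/4,4\epsilon_i]$. These intervals are disjoint and there are at most $\binom m2$ distances, so the $\cP_i$ cover $\cP$.

For $z\in\cP_i$, being at distance less than $\epsilon_i/4$ is an equivalence relation on the points of $z$. Call its classes the $i$-clusters. The {\it ball} of an $i$-cluster is the open ball of radius $\epsilon_i$ about its centre of mass. Distinct centres are more than $4\epsilon_i-\epsilon_i/2$ apart, so these balls are disjoint. If also $z\in\cP_j$ with $j>i$, then each $j$-cluster lies in an $i$-cluster. Its ball lies in the ball of that $i$-cluster, because $\epsilon_i/4+\epsilon_j/4+\epsilon_j<\epsilon_i$.

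{\it Step 2: disks near the clusters.} For a non-empty set $I$ of indices, put $\cP_I=\bigcap_{i\in I}\cP_i$. Let $Y_{I,a}$ be the space of pairs consisting of a point $z\in\cP_I$ and $mq_a$ unordered disjoint parametrised disks in the same fibre, subject to one condition: the ball of each $(\max I)$-cluster $c$ contains exactly $m_cq_a$ of the disks, where $m_c$ is the total multiplicity of $c$.

By Step 1 there are inclusions $Y_{I,a}\subset Y_{J,a}$ for $J\subset I$. They commute strictly with the maps $\theta_{a+1}:Y_{I,a}\to Y_{I,a+1}$.

The space $\cP_I$ is a finite disjoint union of open sets, on each of which the number $j_t$ of $(\max I)$-clusters of multiplicity $t$ is constant for every $t$. Over such a set, ordering the clusters of each multiplicity and choosing orthonormal frames at their centres gives a principal bundle with group $\prod_t\Sigma_{j_t}\wr O(d)$. The exponential map identifies $Y_{I,a}$ with the associated bundle with fibre
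\[
\prod_t\cE_{tq_a}(\mathbb R^d)^{j_t},
\]
compatibly with the $\theta_a$. Here $\mathbb R^d$ is identified radially with an open ball.

By Lemmas \ref{local} and \ref{powers}, the cofibres of $R[Y_{I,a}/\cP_I]\to R$ form a nil sequence in $\cD(\cP_I)$. Pushing forward, the cofibres of $R[Y_{I,a}/B]\to R[\cP_I/B]$ form a nil sequence in $\cD(B)$. It has a modulus depending only on $m$, $d$ and $\ell$.

{\it Step 3: gluing.} Let $Y_a$ be the homotopy colimit of the $Y_{I,a}$ over the finite poset of non-empty $I$. The homotopy colimit of the $\cP_I$ is weakly equivalent to $\cP$. We obtain cofibre sequences
\[
R[Y_a/B]\longrightarrow R[\cP/B]\longrightarrow A_a
\]
in which the $A_a$ form a nil sequence, again with a modulus depending only on $m$, $d$ and $\ell$. The second map factors through $A_0$. So it is null for some $a$ depending only on these numbers, and the first map then has a right inverse. It follows that the augmentation of $R[Y_a/B]$ has a right inverse.

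Forgetting $z$ maps $Y_a$ over $B$ to the bundle with fibre $\cE_{mq_a}(W)$. Hence $\cE_{mq_a}(W)$ has an invariant cycle. Let $n$ be the largest power of $p$ dividing $mq_a$. The transfer to $\cE_n(W)$ multiplies degrees by $\binom{mq_a}{n}$, which is prime to $p$. So $\cE_n(W)$ has an invariant cycle. \qed

\section{Proofs of the main theorems}

In this section $\cG$ is any topological group with a continuous homomorphism to the group of diffeomorphisms of $W$. We fix a $\cG$-equivariant fibre bundle $\pi:E\to W$ with path-connected total space, together with an equivariant map $\lambda:\Fr\to E$ over $W$.

\subsection{Definition of stabilisation maps}

We begin by placing $\ell$ new particles in a disk so that they avoid one moving particle. Without equivariance, this is the local ingredient of \cite{KM,Himes}. We keep track of a circle action, which gives the sharp constant in Theorem \ref{B}.

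Let $S^1\subset O(d)$ rotate the first two coordinates, let $S^\infty=ES^1$, and write $S^d=D^d/\partial D^d$ with base point $\infty$. Let $\gamma$ be the $S^1$-orbit of $y_0=(\tfrac12,0,\dots,0)$, and let $\Omega$ be a small open $(d-1)$-disk normal to $\gamma$ at $y_0$. The invariant open sets
\[
U_0=S^d\setminus\gamma\qquad\text{and}\qquad U_1=S^1\cdot\Omega\cong S^1\times\Omega
\]
cover $S^d$. Call a singular simplex of $S^d$ {\it small} if it lies in one of them.

Put $C=C_\ell(D^d;\Fr)$. The $\mu_\ell$-orbit of the standard frame at $y_0$ defines an $S^1$-map $S^1/\mu_\ell\to C$. Lemma \ref{formal}(iv) then gives a $\Sing S^1$-equivariant simplicial map $\eta:\Sing S^\infty\to R[C]$ of augmentation one. All particles occurring in $\eta$ lie on $\gamma$ and carry positive frames.

\begin{lemma}\label{zeta}
There is a $\Sing S^1$-equivariant simplicial map $(u,y)\mapsto\zeta(u,y)\in R[C]$ of augmentation one, defined on the simplices $(u,y)$ of $S^\infty\times S^d$ with $y$ small, such that:

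(i) $\zeta(u,y)=\eta(u)$ if $y$ lies in $U_0$;

(ii) for every singular simplex $\mathbf t$ occurring in $\zeta(u,y)$ and every point $x$ of the standard simplex, the configuration $\mathbf t(x)$ has no particle at $y(x)$.
\end{lemma}

\begin{proof}
Over $U_0$ we define $\zeta$ by (i), and (ii) holds. By equivariance, it remains to extend $\zeta$ from $\Sing(S^\infty\times(\Omega\setminus y_0))$ to $\Sing(S^\infty\times\Omega)$ subject to (ii).

Choose compactly supported diffeomorphisms $h_y$ of $\inte D^d$, depending continuously on $y\in\Omega$, with $h_y(y)=y_0$. Let $C'\subset C$ consist of the configurations with no particle at $y_0$. The formula $(u,y)\mapsto h_y\eta(u)$ defines a map
\[
f:\Sing(S^\infty\times(\Omega\setminus y_0))\longrightarrow R[C'],
\]
whose source is equivalent to $S^{d-2}$. As a map to $R[C]$, it extends by the same formula over the contractible $\Sing(S^\infty\times\Omega)$.

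Now $C\setminus C'$ is a closed submanifold of codimension $d$, so $H_{d-2}(C';R)\to H_{d-2}(C;R)$ is injective. Therefore $f$ is homotopic to a constant map. As $R[C']$ is a Kan complex, $f$ extends over $\Sing(S^\infty\times\Omega)$. Applying $h_y^{-1}$ to the extension gives $\zeta$. Its augmentation is one by connectedness.
\end{proof}

Define the $\cG$-space
\[
\cF_n(W)=\Big(\emb\Big(\coprod_nD^d,\inte W\Big)\times(S^\infty)^n\Big)\Big/(\Sigma_n\wr S^1),
\]
where $g\in S^1$ sends a pair $(\phi,u)$ to $(\phi g^{-1},gu)$. A base point of $S^\infty$ gives an equivariant map $\cE_n(W)\to\cF_n(W)$.

Consider the open subspace of $C_k(W;\pi)\times\cF_n(W)$ on which each of the $n$ closed disks contains at most one particle. Its inclusion is a weak equivalence. Indeed, shrinking the disks towards their centres preserves the subspace and eventually moves any compact family into it.

Represent a singular simplex of this subspace by $(\mathbf x;(\phi_1,u_1),\dots,(\phi_n,u_n))$. It determines singular simplices $y_i$ of $S^d$: the value of $y_i$ is the position of the particle in the disk $\phi_i$, or $\infty$ if there is none. Let $\mathcal A_k$ be the simplicial subset on which all the $y_i$ are small. The inclusion
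\[
\mathcal A_k\subset\Sing(C_k(W;\pi)\times\cF_n(W))
\]
is a weak equivalence. To see this, apply the small simplices theorem before dividing by the free action of $\Sigma_n\wr S^1$.

Define
\[
\operatorname{add}:R[\mathcal A_k]\longrightarrow R[C_{k+\ell n}(W;\pi)],\qquad(\mathbf x;(\phi_i,u_i))\longmapsto\mathbf x\cdot\prod_{i=1}^n\lambda(\phi_i)_*\zeta(u_i,y_i),
\]
where the product is again the multilinear extension of union. The unions are disjoint by Lemma \ref{zeta}(ii). The formula does not depend on the representative, because $\zeta$ is equivariant and the product is symmetric. It is simplicial and $\Sing\cG$-equivariant, and it preserves augmentations.

Given an invariant cycle $\xi$ on $\cF_n(W)$, put $N=\ell n$. The stabilisation map is the morphism
\[
s:R[C_k(W;\pi)]\xrightarrow{1\otimes\xi}R[C_k(W;\pi)\times\cF_n(W)]\xleftarrow{\ \simeq\ }R[\mathcal A_k]\xrightarrow{\operatorname{add}}R[C_{k+N}(W;\pi)]
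\]
in $\cD(B\cG)$. It commutes with the augmentations.

\subsection{Proof of Theorem \ref{A}}

We deduce the theorem from a statement about chains.

\begin{theorem}\label{chains}
Let $n$ be a power of $p$ such that $\cF_n(W)$ has a $\cG$-invariant cycle, and let $N=\ell n$. Then for every $k\geq0$ the morphism $s$ has a left inverse in $\cD(B\cG)$, and its cofibre has no homology in degrees $*\leq k/2$.
\end{theorem}

\begin{proof}
The transfers are equivariant, so the finite sum
\[
\beta=\sum_{j\geq1}(-1)^{j-1}s^{j-1}\tau_{jN}:R[C_{k+N}(W;\pi)]\longrightarrow R[C_k(W;\pi)]
\]
is a morphism in $\cD(B\cG)$. We will show that on ordinary homology with coefficients in $\Fp$, the map $\beta s$ is bijective and $s$ is surjective in degrees $*\leq k/2$.

This suffices. Any complex of $R$-modules has a finite filtration whose quotients are its derived reduction mod $p$. So $\beta s$ is a quasi-isomorphism over $R$, and hence an equivalence in $\cD(B\cG)$. In the same way, the vanishing of the homology of the cofibre over $R$ follows from its vanishing mod $p$.

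We may now forget the action of $\cG$. Following \cite{RW}, choose $w\in\inte W$, put $M=\inte W\setminus w$, and let $F$ be the fibre of $\pi$ at $w$. Choose concentric closed coordinate balls $B_1\subset\inte B_2$ about $w$, and trivialise $\pi$ over $B_2$. By excision and the Thom isomorphism, the long exact sequence of the pair $(C_k(W;\pi),C_k(M;\pi))$ reads
\begin{equation}\label{les}
H_i(C_k(M;\pi))\to H_i(C_k(W;\pi))\to H_{i-d}(F\times C_{k-1}(M;\pi))\to H_{i-1}(C_k(M;\pi)).
\end{equation}
Classes in the first term are represented by configurations outside $B_2$. Classes in the third term are represented by one particle in $B_1$ together with a configuration outside $B_2$.

Represent the class of $\xi$ in $H_0(\cF_n(W))$ by a combination of points whose disks lie in the shell $\inte B_2\setminus B_1$. We can arrange that all labels which these disks produce from $\eta$ lie in one path component of $F$. If $W$ is not orientable, then $\cF_n(W)$ is connected, and we use a single collection of disks which are coherently oriented in $B_2$. If $W$ is orientable, then $F$ is path-connected: the positive frames single out a monodromy-invariant component of $F$, and the monodromy is transitive because $E$ is path-connected. Let $\sigma$ be the stabilisation map of $M$ at the puncture, with a label in this component.

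Since the disks miss $w$, the map $s$ acts on the sequence \eqref{les}, and so do the transfers. For the representatives described above, all $y_i$ equal $\infty$. So $s$ adds to them a fixed $0$-cycle of degree one of $N$-point configurations in the shell. It therefore acts as $\sigma^N$ on the first term and as $1\otimes\sigma^N$ on the third. The transfer $\tau_j$ acts on the third term as $1\otimes\tau_j$, because deleting the particle in $B_1$ gives a configuration in $M$.

As $N$ is a power of $p$, iterating \eqref{leibniz} gives
\[
\tau_{jN}\sigma^N=\sum_i\binom Ni\sigma^{N-i}\tau_{jN-i}=\sigma^N\tau_{jN}+\tau_{(j-1)N}.
\]
So the sum $\beta s$ telescopes to the identity on the first and third terms of \eqref{les}. By the five lemma it is bijective on the second.

By Theorem \ref{open}(i), for $i\leq k/2$ the map $s$ is surjective on the first and third terms and injective on the fourth. Hence it is surjective on the second.
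\end{proof}

Now take $\cG=\diff(W)$. We check that, as in \cite{Tillmann}, there is an equivalence
\begin{equation}\label{borel}
X_k\simeq C_k(W;\pi)_{h\diff(W)}
\end{equation}
over $B\diff(W)$ for a suitable $\pi$. For marked points take $E=W$; then \eqref{borel} follows from isotopy extension.

For $\Sigma^H\diff_k(W)$ take $E=\Fr\times_HEH$, using only positive frames if $W$ is oriented. This space is path-connected. A base point of $EH$ defines $\lambda$, where in the oriented case a negative frame is first made positive by reversing its last vector.

Let $P$ be the space of embeddings $\coprod_kD^d\to\inte W$, orientation preserving if $W$ is oriented. It is connected, so by \cite{Palais} the group $\diff(W)\times(\Sigma_k\wr H)$ acts on it transitively and with local sections. The stabiliser of $\phi$ is $\Sigma^H\diff_k(W)$, so the Borel construction is $X_k$. Taking homotopy orbits by $\Sigma_k\wr H$ first, and differentiating at the centres, gives the right-hand side of \eqref{borel}.

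Theorem \ref{cycle} and the map $\cE_n(W)\to\cF_n(W)$ supply the hypothesis of Theorem \ref{chains}. Homotopy orbits preserve splittings and connectivity, and they turn the augmentations into the forgetful maps. This proves Theorem \ref{A} when $\ell$ is a prime power.

For general $\ell$, split the homology into its primary parts. Let $N$ be the product of the numbers obtained for these parts, and use the appropriate iterate of $s$ on each. \qed

\subsection{Proof of Theorem \ref{B}}

Again we may assume $\ell=p^r$. Put $n=\chi_\ell$. The compactly supported Euler characteristic of $C_n(W)$ is $\binom xn$, where $x=\pm\chi(W)$ is that of $\inte W$. Since
\[
(1+t)^x\equiv(1+t^n)^{x/n}\pmod p,
\]
this binomial coefficient is prime to $p$. By Poincar\'e duality so is $\chi(C_n(W))$, and by Lemma \ref{formal}(iii) the space $C_n(W)$ has an invariant cycle.

If $W$ is an oriented surface, the orientation preserving part of $\cF_n(W)$ maps to $C_n(W)$ by an equivariant weak equivalence. Theorem \ref{chains} then applies with $N=\ell n$.

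In general let $P=\emb(\coprod_nD^d,\inte W)$. The map $P/(\Sigma_n\wr O(d))\to C_n(W)$ is an equivariant weak equivalence. By Lemma \ref{formal}(i) and (ii), $P/(\Sigma_n\wr K)$ has an invariant cycle whenever $K\subset O(d)$ is one of the subgroups in Lemma \ref{subgroups}.

Suppose $p$ is odd, and take $K=L=S^1\times\mu_\ell^{e-1}$. Choose $x_0\in\inte D^d$ whose first complex coordinate is zero and whose other $e-1$ complex coordinates are non-zero. For small $t>0$, the embedding $\iota(x)=x_0+tx$ commutes with $S^1$ and has disjoint translates under $\mu_\ell^{e-1}$. Let $L$ act on $S^\infty$ through $S^1$. Replacing each pair $(\phi,u)$ by the pairs $(\phi g\iota,u)$, for $g\in\mu_\ell^{e-1}$, defines the second of the equivariant maps
\[
P/(\Sigma_n\wr L)\xleftarrow{\ \simeq\ }(P\times(S^\infty)^n)/(\Sigma_n\wr L)\longrightarrow\cF_{n\ell^{e-1}}(W).
\]
So Theorem \ref{chains} applies with $N=\ell^en$.

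If $p=2$, take $K=\Gamma$ and a small disk $\iota$ in $\inte D^d$ whose $\Gamma$-translates are disjoint. Replacing each $\phi$ by the disks $\phi g\iota$, for $g\in\Gamma$, maps $P/(\Sigma_n\wr\Gamma)$ to $\cE_{n|\Gamma|}(W)$. So Theorem \ref{chains} applies with $N=\ell|\Gamma|n$, which divides $\ell(4\ell)^en$. \qed

\subsection{Proof of Theorem \ref{C}}

We use the following theorem of Quillen \cite[Theorem 7.7]{Quillen}. Let a finite group $K$ act on a manifold $Z$ whose mod $p$ cohomology is finite-dimensional. Then the order of the pole at $1$ of the mod $p$ Poincar\'e series of $Z_{hK}$ is the largest rank of an elementary abelian $p$-subgroup of $K$ with a fixed point.

For $g\geq2$, let $Z_k$ be the moduli space of genus $g$ Riemann surfaces with a level $3$ structure and $k$ unordered non-zero tangent vectors at distinct points. It is a smooth quasi-projective variety with an action of $K=Sp_{2g}(\Z/3)$. By \eqref{borel} and the contractibility of the components of $\diff(F_g)$ \cite{EE}, we have $X_k\simeq(Z_k)_{hK}$. The stabiliser of a point is the group of automorphisms of the Riemann surface which preserve the set of vectors. It permutes these vectors freely, so its order divides $k$.

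We next show that, for large $g$, the group $A=(\Z/p)^{v+1}$ acts effectively on a Riemann surface of genus $g$. The numbers $p$ and $(p-1)/2$ are coprime. So if $g$ is large we can write
\[
(g-1)/p^v=p(h-1)+t(p-1)/2\qquad\text{with }h\geq v\text{ and }t\geq2.
\]
As $p$ is odd, there are $t$ non-zero elements of the first factor of $A$ with sum zero. Hence there is a surjection from the fundamental group of a genus $h$ surface with $t$ punctures to $A$ which is non-trivial around each puncture. By the Riemann--Hurwitz formula, the corresponding branched cover has genus $g$.

Thus the Poincar\'e series of $X_0$ has a pole of order at least $v+1$. Under (i), the same holds for $X_N$. So some stabiliser in $Z_N$ has order divisible by $p^{v+1}$, and $p^{v+1}$ divides $N$.

Now assume (ii), and suppose that the largest power $p^a$ dividing $N$ has $a\leq v$. Fix $i$ and a large multiple $k$ of $p^{v+1}$. By Theorem \ref{B}, the forgetful map $H_i(X_k)\to H_i(X_0)$ is surjective. By (ii), so is $H_i(X_{k+N})\to H_i(X_0)$. Up to the unit $\binom{k+N}{p^a}$, this map factors through the transfer to $H_i(X_{p^a})$. Hence $H_i(X_{p^a})$ surjects onto $H_i(X_0)$ for every $i$. So (i) holds with $p^a$ in place of $N$, a contradiction. \qed

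\section{Variations and extensions}

\subsection{Changing coefficients}

Theorem \ref{chains} holds in $\cD(B\cG)$. Theorems \ref{A} and \ref{B} therefore remain true with coefficients in any local system of $\Z/\ell$-modules pulled back from $B\diff(W)$.

If $\ell$ is odd and $d\geq3$, the range improves to $*\leq k$. The induction in Theorem \ref{open} then shows that $T_j(M)$ has no homology below degree $j$. Away from $2$, the map $H_s(\Sigma_{m-1})\to H_s(\Sigma_m)$ is bijective for $s<m$, by \cite{KM2}. This gives the range $i\leq k$ in Theorem \ref{open}(i), and the rest of the proof is unchanged.

\subsection{Subgroups}

Invariant cycles restrict along homomorphisms. So for any continuous homomorphism $\cG\to\diff(W)$, Theorems \ref{A} and \ref{B} hold for the spaces $C_k(W;\pi)_{h\cG}$ with the same $N$.

In this form, Theorem \ref{B} is sharp at odd primes in every even dimension $d=2e$ and for every valuation $v$ of the Euler characteristic. With $g$ as in Theorem \ref{C}, the group $\cG=(\Z/p)^{v+e}$ acts effectively on $W=F_g\times(S^2)^{e-1}$. Take positive frames as labels. By Quillen's theorem, injectivity for $k=0$ forces $\cG$ to preserve a configuration of $N$ framed points. Since $\cG$ acts freely on frames, $p^{v+e}$ divides $N$.

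For general $W$, the same argument and Theorem \ref{A} bound the rank of an elementary abelian $p$-subgroup of $\diff(W)$ in terms of $p$, the dimension and the mod $p$ Betti numbers. The existence of such a bound is a theorem of Mann and Su \cite{MS}.

\subsection{What is left open}

When $\chi(W)=0$, section 3 produces a very large $N$, and we have not determined the smallest one. Theorem \ref{C} does not exclude abstract isomorphisms of smaller period in the stable range which ignore the forgetful maps. Finally, for surfaces of negative Euler characteristic our results on marked points and disks are statements about mapping class groups, but we make no claim about the mapping class groups of closed manifolds of dimension at least three.

\begin{thebibliography}{99}
\small
\bibitem{BILMP} M. Ballard, S. Iyengar, P. Lank, A. Mukhopadhyay and J. Pollitz, {\it High Frobenius pushforwards generate the bounded derived category}, arXiv:2303.18085.
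\bibitem{BG} J. Becker and D. Gottlieb, {\it Transfer maps for fibrations and duality}, Compositio Math. 33 (1976).
\bibitem{BS} B. Bhatt and P. Scholze, {\it Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem{Borel} A. Borel, {\it Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953).
\bibitem{Bredon} G. Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem{CP} F. Cantero and M. Palmer, {\it On homological stability for configuration spaces on closed background manifolds}, Doc. Math. 20 (2015).
\bibitem{CS} L. Chen and N. Salter, {\it The Birman exact sequence does not virtually split}, arXiv:1804.11235.
\bibitem{CEF} T. Church, J. Ellenberg and B. Farb, {\it FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015).
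\bibitem{Dold58} A. Dold, {\it Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958).
\bibitem{Dold} A. Dold, {\it Decomposition theorems for $S(n)$-complexes}, Ann. of Math. 75 (1962).
\bibitem{EE} C. Earle and J. Eells, {\it A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969).
\bibitem{Gues} N. Gu\`es, {\it Periodicity in the homology of moduli spaces of disconnected submanifolds}, arXiv:2512.11637.
\bibitem{Himes} Z. Himes, {\it Secondary homological stability for unordered configuration spaces}, arXiv:2103.00672.
\bibitem{Illman} S. Illman, {\it Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978).
\bibitem{Karcher} H. Karcher, {\it Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977).
\bibitem{KM2} A. Kupers and J. Miller, {\it Improved homological stability for configuration spaces after inverting 2}, Homology Homotopy Appl. 17 (2015).
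\bibitem{KM} A. Kupers and J. Miller, {\it Sharper periodicity and stabilization maps for configuration spaces of closed manifolds}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{MS} L. Mann and J. Su, {\it Actions of elementary $p$-groups on manifolds}, Trans. Amer. Math. Soc. 106 (1963).
\bibitem{Nagpal} R. Nagpal, {\it FI-modules and the cohomology of modular representations of symmetric groups}, arXiv:1505.04294.
\bibitem{NS} R. Nagpal and A. Snowden, {\it Periodicity in the cohomology of symmetric groups via divided powers}, Proc. Lond. Math. Soc. 116 (2018).
\bibitem{Nakaoka} M. Nakaoka, {\it Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. 71 (1960).
\bibitem{Palais} R. Palais, {\it Local triviality of the restriction map for embeddings}, Comment. Math. Helv. 34 (1960).
\bibitem{Palmer} M. Palmer, {\it Homological stability for moduli spaces of disconnected submanifolds, II}, arXiv:1807.07558.
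\bibitem{Quillen} D. Quillen, {\it The spectrum of an equivariant cohomology ring, I}, Ann. of Math. 94 (1971).
\bibitem{RW} O. Randal-Williams, {\it Homological stability for unordered configuration spaces}, Q. J. Math. 64 (2013).
\bibitem{Tillmann} U. Tillmann, {\it Homology stability for symmetric diffeomorphism and mapping class groups}, Math. Proc. Cambridge Philos. Soc. 160 (2016); arXiv:1510.07564.
\end{thebibliography}

\end{document}
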